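# Private all-pairs distances from separators: a one-page proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dinitz, Fan, Liu, Upadhyay and Zou showed that all distances in an $n$-vertex graph with recursive separators of size $p$ can be released under $(\varepsilon,\delta)$-differential privacy with additive error $O(p\log^3(n/\delta)/\varepsilon)$. We give a short proof with the slightly better bound $O(p\log^2 n\sqrt{\log(2/\delta)}/\varepsilon)$. We label each vertex with the round in which a separator removes it, define every shortcut by one formula, and apply the Gaussian mechanism once. The estimates are ordinary distances in the resulting graph. The analysis rests on two observations about paths, both valid for arbitrary labels. The same observations give the results for minor-free graphs and grids.

## 1. Introduction

An undirected graph $G=(V,E)$ with $n\ge2$ vertices is public, and its edge weights $w\in\mathbb R_{\ge0}^E$ are private. An algorithm $\mathcal A$ is *$(\varepsilon,\delta)$-differentially private* (DP) if
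$$\Pr[\mathcal A(w)\in S]\le e^\varepsilon\Pr[\mathcal A(w')\in S]+\delta$$
for every event $S$ whenever $\|w-w'\|_1\le1$. This is Sealfon's model [Sea]. It implies the privacy notion of [DFLUZ], where $w$ and $w'$ differ on only one edge. The goal is to estimate all shortest-path distances $d_w(s,t)$. Infinite distances are public and are reported as such.

For $p\ge1$ and $0<q<1$, call $G$ **$(p,q)$-separable** if every connected induced subgraph $C$ has a set of at most $p$ vertices whose deletion leaves no component with more than $q|V(C)|$ vertices.

The *$(p,q,q')$-recursively separable* graphs of [DFLUZ] satisfy this condition for all subgraphs with more than a constant number $n_0$ of vertices. They also satisfy a condition involving $q'$, which we do not need. Subgraphs with at most $n_0$ vertices can be deleted whole, so these graphs are $(\max\{p,n_0\},q)$-separable.

### Previous results

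- Sealfon [Sea] obtained error $\tilde O(n/\varepsilon)$ on general graphs and polylogarithmic error on trees. The general bound was improved to $\tilde O(\sqrt n/\varepsilon)$ in [CGK+, FLL]. A lower bound of $\tilde\Omega(n^{1/4})$ is known [BDG+].
- Ebrahimi, Tofighi Mohammadi and Kermani [ETK] obtained error $O(p^2\log^4 n/\varepsilon)$ for treewidth $p$, with $\delta=0$.
- The main theorem of Dinitz, Fan, Liu, Upadhyay and Zou [DFLUZ, Theorems 3 and 13] gives error $O(p\log^2n\log(n/\delta)/\varepsilon)$ on recursively separable graphs, for constant $q$ and $q'$. Their Theorem 16 sharpens this to $O(p\log^2 n\log(\frac{\log n}{\delta})/\varepsilon)$. For weights at most $W$, they also give $\tilde O(h(nW)^{1/3}\varepsilon^{-2/3})$ on $K_h$-minor-free graphs and $\tilde O(n^{1/4}\sqrt{W/\varepsilon})$ on grids.
- Fan, Liu and Zou [FLZ] recently obtained error $n^{1/3+o(1)}/\varepsilon$ on general graphs and $n^{1/4+o(1)}/\varepsilon$ on planar graphs, with unbounded weights and single-edge adjacency. They report that C. Deng independently obtained the first bound. Their mechanism recursively combines the exponential mechanism with propose-test-release.

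### What is new

The contribution is a short proof of the main theorem of [DFLUZ], in the following stronger form.

**Theorem 1.** *Let $0<\varepsilon,\delta,\gamma<1$, let $G$ be $(p,q)$-separable, and put $L=1+\lfloor\log_{1/q}n\rfloor$. There is an $(\varepsilon,\delta)$-DP algorithm that outputs a nonnegatively weighted graph $H$ on $V$ such that, with probability at least $1-\gamma$, for all $s,t\in V$,*
$$d_w(s,t)\ \le\ d_H(s,t)\ \le\ d_w(s,t)+\frac{23\,p\,L^{3/2}}{\varepsilon}\sqrt{\ln\frac2\delta\,\ln\frac{n^2}{\gamma}}.$$
*Given the separators, the algorithm runs in polynomial time.*

Write
$$R=\log^2 n\,\sqrt{\log(2/\delta)}.$$
For constant $q$ and $\gamma=1/\mathrm{poly}(n)$, the error is $O(Rp/\varepsilon)$. This implies both separator bounds of [DFLUZ] quoted above. In addition, privacy holds for all $\ell_1$-neighbours, and the output is a synthetic graph with one-sided error.

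Section 2 is the whole proof. Section 3 derives the minor-free and grid bounds. Section 4 compares the argument with earlier ones and credits the ideas it borrows.

The proof of Theorem 1 uses two textbook facts.

- **Gaussian mechanism** [DR, Theorem A.1 and Proposition 2.1]. Let $0<\varepsilon,\delta<1$, and suppose $\|f(w)-f(w')\|_2\le\Delta$ whenever $\|w-w'\|_1\le1$. Let $Z$ have independent $N(0,\sigma^2)$ coordinates, where $\sigma=\Delta\sqrt{2\ln(2/\delta)}/\varepsilon$. Then releasing any function of $f(w)+Z$ is $(\varepsilon,\delta)$-DP.
- **Gaussian tail.** If $Z\sim N(0,\sigma^2)$, then $\Pr[|Z|>\tau]\le2e^{-\tau^2/(2\sigma^2)}$ for $\tau\ge0$.

## 2. Proof of Theorem 1

### Levels

Delete the vertices of $G$ in rounds. In each round, delete from every remaining component a set of at most $p$ vertices as in the definition of separability. After $i$ rounds every component has at most $q^in$ vertices, so nothing is left after $L$ rounds.

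The *level* $\lambda(v)\in\{1,\dots,L\}$ is the round in which $v$ is deleted. Let $G_i$ be the subgraph induced by the vertices of level at least $i$. By construction,

$$\text{every component of }G_i\text{ has at most }p\text{ vertices of level }i.\tag{$*$}$$

### Arches

An **arch** is a path with distinct ends $u,v$ whose interior vertices all have level at least $\max\{\lambda(u),\lambda(v)\}$. Its **cost** is
$$c(u,v)=1+|\lambda(u)-\lambda(v)|.$$
Levels, arches and costs do not depend on $w$.

**Lemma 2.** *Fix an edge $e$ and a level $i$. All level-$i$ ends of arches containing $e$ lie in one component of $G_i$.*

*Proof.* Fix an endpoint $x$ of $e$ of maximum level. Let $P$ be an arch that contains $e$ and has an end $u$ of level $i$. Some endpoint of $e$ is either $u$ or interior to $P$, so $\lambda(x)\ge i$. The vertices of $P$ strictly between $u$ and $x$ are interior, so they also have level at least $i$. Hence $u$ lies in the component of $x$ in $G_i$. ∎

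**Lemma 3.** *Every path is a concatenation of at most $2L$ arches of total cost at most $4L$.*

*Proof.* Let $s,t$ be the ends of the path, and let $m$ be a vertex of minimum level on it. Walk from $s$ to $m$. Mark $s$, every vertex whose level is lower than all levels seen before it, and $m$.

If $u,v$ are consecutive marks, then $\lambda(v)\le\lambda(u)$ and no vertex between them has level below $\lambda(u)$. So the marks cut this walk into arches. The first vertices of these arches have strictly decreasing levels, so there are at most $L$ arches. Their level differences telescope to $\lambda(s)-\lambda(m)<L$, so their total cost is at most $2L$. Now do the same from $t$ to $m$. ∎

### The algorithm

Let $F$ be the set of unordered pairs joined by an arch. For $uv\in F$, let $\ell_w(u,v)$ be the minimum $w$-weight of an arch joining $u$ and $v$. Put
$$\sigma=\frac{2p\sqrt{L\ln(2/\delta)}}{\varepsilon},\qquad \tau=\sigma\sqrt{2\ln(n^2/\gamma)}.$$
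Draw independent $Z_{uv}\sim N(0,\sigma^2)$, and output $H=(V,F)$ with weights
$$\widehat w(uv)=\max\bigl\{0,\ \ell_w(u,v)+c(u,v)\,(Z_{uv}+\tau)\bigr\}.\tag{1}$$

The number $\ell_w(u,v)$ is the $u$–$v$ distance in the subgraph induced by $\{u,v\}\cup V(G_j)$, where $j=\max\{\lambda(u),\lambda(v)\}$. So $H$ can be computed in polynomial time.

### Privacy

Define $f(w)\in\mathbb R^F$ by $f_{uv}(w)=\ell_w(u,v)/c(u,v)$. The output is a function of $f(w)+Z$.

Change the weight of one edge $e$ by $\eta$. Then $\ell_w(u,v)$ changes by at most $|\eta|$, and it changes only if some $u$–$v$ arch contains $e$. By Lemma 2 and $(*)$, for each $i\le j$ at most $p^2$ such pairs have levels $i$ and $j$. The squared Euclidean change in $f$ is therefore at most
$$\eta^2\sum_{i=1}^L\sum_{j=i}^L\frac{p^2}{(1+j-i)^2}\ \le\ 2Lp^2\eta^2 .$$
Changing the edges one at a time gives $\|f(w)-f(w')\|_2\le p\sqrt{2L}\,\|w-w'\|_1$. The Gaussian mechanism with $\Delta=p\sqrt{2L}$ shows that the algorithm is $(\varepsilon,\delta)$-DP.

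### Accuracy

Since $|F|\le n^2/2$, the tail bound shows that with probability at least $1-\gamma$ we have $|Z_{uv}|\le\tau$ for all $uv\in F$. In that case
$$\ell_w(u,v)\ \le\ \widehat w(uv)\ \le\ \ell_w(u,v)+2\tau\,c(u,v).\tag{2}$$

As $\ell_w(u,v)\ge d_w(u,v)$, the left inequality and the triangle inequality give $d_H\ge d_w$.

For the upper bound, apply Lemma 3 to a shortest $s$–$t$ path in $G$. The ends of its arches form an $s$–$t$ path in $H$. By (2), that path has weight at most $d_w(s,t)+2\tau\cdot4L$. Finally,
$$8L\tau=\frac{16\sqrt2\,p\,L^{3/2}}{\varepsilon}\sqrt{\ln(2/\delta)\ln(n^2/\gamma)},$$
and $16\sqrt2<23$. This proves Theorem 1. ∎

## 3. Minor-free graphs and grids

In this section all weights lie in $[0,W]$, where $W>0$ is public. As in [DFLUZ], we group the vertices into parts of small diameter. Lemmas 2 and 3 hold for any labelling $\lambda:V\to\{1,\dots,L\}$, so they apply unchanged.

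**Proposition 4.** *Fix a public partition of $V$ such that, for all allowed $w$, any two vertices in the same part are at distance at most $D$. Let $Q$ be the graph on the parts in which two parts are adjacent if an edge of $G$ joins them. Suppose $Q$ has a labelling by $\{1,\dots,L\}$ that satisfies $(*)$. Then an $(\varepsilon,\delta)$-DP algorithm estimates all distances in $G$ within $8L\tau+(2L+1)D$ with probability at least $1-\gamma$, where $\tau$ is as in Section 2.*

*Proof.* Give each vertex $v$ the level of its part $[v]$. For distinct parts $A,B$ joined by an arch of $G$, let $\ell_w(A,B)$ be the minimum weight of such an arch. Define a graph $H$ on the parts by (1), and then add $D$ to each of its edge weights. Output
$$\widehat d(s,t)=D+d_H([s],[t]).$$

A component of $G_i$ projects to a connected subgraph of $Q_i$, so it meets at most $p$ parts of level $i$. By Lemma 2, an edge affects at most $p^2$ pairs of parts with given levels $i\le j$. The privacy calculation is therefore unchanged.

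With probability at least $1-\gamma$, the weights before the addition of $D$ satisfy (2). Assume that they do.

A path with $r$ edges from $[s]$ to $[t]$ in $H$ gives $r$ minimum-weight arches of $G$. To join them into an $s$–$t$ walk we must fill $r+1$ gaps. Each gap has both ends in one part, so it can be filled with weight at most $D$. Hence $d_w(s,t)\le\widehat d(s,t)$.

Conversely, split a shortest $s$–$t$ path by Lemma 3, and discard the arches whose ends lie in the same part. The others give a walk from $[s]$ to $[t]$ in $H$ of weight at most $d_w(s,t)+8L\tau+2LD$. ∎

For $L=O(\log n)$ and $\gamma=1/\mathrm{poly}(n)$, this error is
$$O\bigl(R\,(D+p/\varepsilon)\bigr).\tag{3}$$

Like [DFLUZ], we use the separator theorem of Alon, Seymour and Thomas [AST]. It states that every $K_h$-minor-free graph on $N$ vertices has a set of at most $h^{3/2}\sqrt N$ vertices, computable in polynomial time, whose deletion leaves no component with more than $N/2$ vertices.

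**Theorem 5.** *For $0<\varepsilon,\delta<1$ and weights in $[0,W]$, there are polynomial-time $(\varepsilon,\delta)$-DP algorithms whose error over all pairs is, with probability $1-1/\mathrm{poly}(n)$,*

*(a) $O\bigl(R\,h\,(nW)^{1/3}\varepsilon^{-2/3}\bigr)$ on $K_h$-minor-free graphs, which for $h=5$ include all planar graphs;*

*(b) $O\bigl(R\,(n^{1/4}\sqrt{W/\varepsilon}+1/\varepsilon)\bigr)$ on $a\times b$ grids with $ab=n$.*

*Proof.* (a) Put $\kappa=h\,n^{1/3}(\varepsilon W)^{-2/3}$, so that the claimed bound is $O(R\kappa W)$. If $\kappa\ge n$, report $0$ for every finite distance. The error is at most $nW\le\kappa W$.

Otherwise let $k=\lceil\kappa\rceil\le n$. Choose a maximal set $X$ of vertices that are pairwise more than $2(k-1)$ hops apart. The balls of radius $k-1$ hops around these vertices are disjoint. In a component that contains at least two vertices of $X$, each ball has at least $k$ vertices. So every component contains at most $n/k$ vertices of $X$.

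By maximality, a breadth-first forest grown from $X$ spans $G$ and has depth at most $2(k-1)$. Take its trees as the parts, with $D=4(k-1)W\le4\kappa W$. The quotient $Q$ is a minor of $G$, and its components have at most $n/k$ vertices. By [AST], $Q$ is $(p,\frac12)$-separable with $p=h^{3/2}\sqrt{n/\kappa}$. The deletion rounds of Section 2 give it a labelling that satisfies $(*)$ with $L=O(\log n)$. Since $p/\varepsilon=\kappa W$, the claim follows from (3).

(b) Put $\kappa=n^{1/4}(\varepsilon W)^{-1/2}$ and $k=\lceil\kappa\rceil$. Take $k\times k$ blocks as the parts, allowing smaller blocks at the border, with $D=2(k-1)W\le2\kappa W$. Then $Q$ is a grid whose shorter side has at most $p=\sqrt n/\kappa+1$ vertices.

In each round, delete from every remaining rectangle of $Q$ a middle line parallel to its shorter side. This removes at most $p$ vertices and leaves rectangles of at most half the size. So $(*)$ holds with $L=O(\log n)$. Since $\kappa W=\sqrt n/(\kappa\varepsilon)=n^{1/4}\sqrt{W/\varepsilon}$, the claim follows from (3). ∎

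The term $1/\varepsilon$ in (b) is absorbed whenever $\varepsilon W\sqrt n\ge1$, in particular for fixed $\varepsilon,W$ and large $n$. With this proviso for grids, Theorem 5 gives the bounds of [DFLUZ, Theorems 4, 6 and 18], including their logarithmic factors.

Some such proviso is necessary. Take the $1\times n$ grid with $n\ge5$, $W=1$, $\varepsilon=1/n$ and $\delta=1/n^2$. Applying the definition of privacy $n-1$ times gives
$$\Pr[\mathcal A(\mathbf 0)\in S]\le e\Pr[\mathcal A(\mathbf 1)\in S]+e/n$$
for the all-zero and all-one weights. So no private algorithm has error below $(n-1)/2$ with probability $0.9$ on both inputs, although here $n^{1/4}\sqrt{W/\varepsilon}=n^{3/4}$.

## 4. Comparison and credit

### Earlier proofs

The two closest arguments are those of [DFLUZ] and [ETK]. The latter is written for treewidth and Laplace noise, but its construction is a natural route to $\tilde O(p/\varepsilon)$ with Gaussian noise, so we compare with both.

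| | [DFLUZ] | [ETK] | This paper |
|---|---|---|---|
| Structure | binary tree of overlapping subgraphs | overlapping subgraphs with a growing "starting set" | one integer per vertex |
| Shortcuts | three kinds | produced by a recursive procedure | one formula |
| Privacy | Gaussian mechanism at each node, then advanced composition | sensitivity bound for the recursion | Lemma 2 and one sum |
| Estimates | recursive procedure with two modes | hop-limited distances | ordinary distances |
| Accuracy | two distance recurrences and an induction with two hypotheses | two hop-bound lemmas for the recursion | Lemma 3 |

The saving comes from defining a shortcut by a condition on the path itself. The earlier proofs define it as a distance in a recursively built subgraph, and so must follow the recursion in both the privacy and the accuracy analysis. Here the separators enter only through $(*)$, and the accuracy argument does not use $(*)$ at all.

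Lemma 3 also handles paths that skip levels without a separate case. That case is delicate in [DFLUZ], whose shortcuts between separators join only consecutive levels. Case (1) of their Appendix A applies the stronger of its two induction hypotheses to a recursive call with parameter $0$, for which only the weaker one is assumed. Our proof has no corresponding step.

### Borrowed ideas

Adding noise to a low-sensitivity family of shortcuts is the common plan of [Sea, ETK, DFLUZ], and it generalizes the binary tree mechanism. Indeed, on the path $1,\dots,2^L-1$ with midpoints as separators, the arches are exactly the dyadic intervals $[j2^r,(j+1)2^r]$ contained in the path.

The levels are those of nested dissection. Routes whose levels move monotonically to an extreme and back appear in Cohen's separator-based shortest-path algorithm [Coh] and in contraction hierarchies [DSW]. Arches are the shortcuts of a contraction hierarchy with ties between ranks allowed. Shifting the noise upward to prevent underestimates appears in [Sea, FLL]. The use of small-diameter parts comes from [Sea], and their contraction from [DFLUZ].

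To my knowledge, the use of arches for private distance release is new, as is scaling the noise by the level difference.

### The role of the cost

The cost $c$ serves only to save a factor $\sqrt{\log n}$. With $c\equiv1$, the sensitivity is at most $pL$ and each path uses at most $2L$ arches. The same proof then gives error
$$O\bigl(p\log^{5/2}n\sqrt{\log(2/\delta)}/\varepsilon\bigr),$$
which already implies the bound $O(p\log^2n\log(n/\delta)/\varepsilon)$ of [DFLUZ, Theorem 13].
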